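# Zero-error transmission at capacity over a DMC with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary codes can carry an ergodic source over a discrete memoryless channel (DMC) with zero probability of error if its entropy rate $H$ is below the capacity $C$, and they cannot if $H>C$. We settle the remaining case $H=C$. With feedback, a zero-error stationary code exists if and only if the source is isomorphic to an i.i.d. process. Without feedback, it exists if and only if, in addition, the channel has $e^C$ pairwise non-confusable inputs. Thus feedback makes the capacity of every DMC attainable, although it does not increase it. For i.i.d. sources, our code is explicit, deterministic and causal. It applies posterior matching to a last-in first-out stack of source symbols, and it occasionally holds new symbols back. The equivocation of a symbol after $d$ further channel uses is $O(d^{-1/2})$. No stationary code achieves $o(d^{-1/2})$ unless the source varentropy and the channel dispersion both vanish. We also settle the case $H=C$ for the power-constrained Gaussian channel.

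## I. Introduction

A source emits one symbol per channel use, indefinitely, and the receiver must eventually recover every symbol. If $H<C$, the spare capacity can be spent on synchronization and on correcting old errors. If $H=C$, any positive fraction of channel uses spent in this way leaves a positive fraction of the source undelivered. We ask whether error-free transmission in steady state is still possible.

Gray and Ornstein [1] proved the source-channel coding theorem for sliding-block codes. Gray, Ornstein and Dobrushin [2] showed that stationary codes with infinite windows transmit Bernoulli sources with zero error at rates below capacity. Kieffer [3] extended this to all stationary ergodic sources with $H<C$. Since $H\le C$ is necessary, these results leave open only the case $H=C$. To our knowledge, that case has remained undecided even for the binary symmetric channel (BSC).

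For a noiseless channel, the answer follows from Ornstein's theorems [4], [5]: a zero-error code at $H=C$ exists exactly when the source is Bernoulli. Explicit codes between i.i.d. processes of equal entropy were given by Meshalkin [6], who matched symbols in last-in first-out order, and by Keane and Smorodinsky [7], who used a hierarchy of markers. Harvey and Peres [8] showed that a finitary code between such processes preserves the varentropy if the square root of its coding length has finite mean. In these codes, the encoder chooses the sequence that the decoder sees.

Feedback does not increase the capacity of a DMC [9], but it allows the encoder to make the outputs exactly i.i.d. with the optimal distribution. Posterior matching does so. It is due to Horstein [10] for the BSC, to Schalkwijk and Kailath [11] for the Gaussian channel, and to Shayevitz and Feder [12] in general. These schemes convey a message that is available at a fixed starting time. Anytime codes [13] and causal posterior matching [14] serve streaming sources at rates below capacity. Guo and Kostina [15] keep the conditional input distribution exactly capacity-achieving while symbols arrive, by randomizing the input. Our proof needs the same invariant, but at $H=C$ it must be maintained without fresh randomness (Lemma 2).

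In this paper, we determine all source-channel pairs that admit a zero-error stationary code at $H=C$, with and without feedback. Our code keeps a single real number as its state. Channel outputs update it by the recursion of [12], and source symbols are pushed onto it as in asymmetric numeral systems [16]. At $H=C$, the expansion caused by the first operation balances the contraction caused by the second. For related random interval maps, this balance makes orbits approach and separate intermittently [17]. To force decodability, we insert pauses of all scales, triggered by markers in the channel output. During a pause, new symbols wait while posterior matching continues, so no capacity is lost.

We also find the optimal order of the decoding delay, using a fluctuation argument in the spirit of [8] for the converse.

Section II defines stationary codes, and Section III describes our code. Section IV gives the characterization at $H=C$. Section V treats the decoding delay, and Section VI treats the Gaussian channel. Full proofs are in the appendices.

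*Notation:* Logarithms are natural. For a process $Y=(Y_t)_{t\in\mathbb Z}$, we write $Y_a^b=(Y_a,\dots,Y_b)$ and $Y_{<t}=(Y_j)_{j<t}$. Intervals of time contain only integers. We write $x^+=\max\{x,0\}$.

## II. Problem statement

The source $S=(S_t)_{t\in\mathbb Z}$ is a stationary process on a finite alphabet $\mathcal S$ with entropy rate $H$. The channel is a DMC $W\colon\mathcal X\to\mathcal Y$ with finite alphabets and capacity $C>0$. We write $W_x=W(\cdot|x)$. Without loss of generality, the rows $W_x$ are distinct and every output is reachable.

Fix a capacity-achieving input distribution $P_X^*$, and let $Q$ be its output distribution. By [18, Sec. 4.5], $Q$ is positive and
$$
D(W_x\|Q)\le C\ \text{ for all }x,\quad\text{with equality if }P_X^*(x)>0. \tag{1}
$$

A system in steady state has no starting time, so we specify a code by a joint law.

**Definition 1** (Stationary code). A *stationary code with feedback* is a jointly stationary process $(S,X,Y)$ in which $S$ has the law of the source and
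$$
\mathbb P[Y_t=y\mid S,X_{\le t},Y_{<t}]=W(y|X_t). \tag{2}
$$
It is a code *without feedback* if, given $(S,X)$, the outputs are independent with laws $W_{X_t}$. The encoder is *deterministic* if $X_0$ is almost surely a function of $(S,Y_{<0})$, or of $S$ alone for a code without feedback. A deterministic encoder is *causal* if that function does not depend on $S_{>0}$.

**Definition 2** (Zero error). A stationary code has *zero error* if $S_0$ is almost surely a function of $Y$.

This is the criterion of [2], [3]. It is weaker than Shannon's zero-error criterion for block codes [9], because the decoder may use infinitely many outputs. We measure the performance of a finite window by the equivocation
$$
e_d\triangleq H(S_0\mid Y_{-d}^{d}).
$$
By martingale convergence, a code has zero error if and only if $e_d\to0$. The maximum a posteriori estimate of $S_0$ from $Y_{-d}^d$ errs with probability at most $e_d$.

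**Definition 3** (Bernoulli source). A source is *Bernoulli* if an almost surely invertible, shift-commuting, measurable map takes it to an i.i.d. process.

We use two theorems of Ornstein.

- **(O1)** Bernoulli processes with equal entropy rates are isomorphic [4].
- **(O2)** The image of an i.i.d. process under a shift-commuting measurable map is Bernoulli [5].

## III. Stack posterior matching code

In this section, the source is i.i.d. with a positive distribution $P$.

Partition $[0,1]$ into intervals $I_a$ of lengths $P(a)$, $a\in\mathcal S$. To *push* a letter $a$ is to apply the map
$$
\psi_a(u)\triangleq\inf I_a+P(a)u .
$$
To *pop* is to apply $\psi_a^{-1}$ to a point of $I_a$.

Since $C>0$, there is an output $y^*$ for which $W(y^*|x)$ is not constant on the support of $P_X^*$. Partition $[0,1]$ a second time, into intervals $K_x$ of lengths $P_X^*(x)>0$, ordered so that $W(y^*|x)$ is nonincreasing. Let $\chi(u)=x$ for $u\in K_x$, and let
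$$
F_y(u)\triangleq\int_0^u\frac{W(y|\chi(v))}{Q(y)}\,dv,\qquad F_y^{-1}(v)\triangleq\min\{u\colon F_y(u)\ge v\}. \tag{3}
$$

The schedule of pushes depends on an integer $r\ge1$ and a number $\gamma\ge1$, both fixed in Appendix C. Put
$$
q\triangleq Q(y^*),\quad \beta\triangleq q^{-r/2},\quad g_0\triangleq0,\quad g_k\triangleq\lceil\gamma\beta^k\rceil\ \ (k\ge1).
$$
Our choice of $r$ will ensure $\beta\ge6$.

For $k\ge1$, time $u$ is a *$k$-mark* if $Y_{u-rk}=\dots=Y_{u-1}=y^*$. A $k$-mark $u$ opens the *pause* $[u,u+g_k)$ of level $k$. Let $J_t$ be the highest level of a pause containing $t$, or $0$ if there is none. Define
$$
N_t\triangleq\min\big(\{t\}\cup\{u-1\colon u\text{ opens a pause containing }t\}\big). \tag{4}
$$
This will be the index of the last symbol pushed before channel use $t$.

Both $J_t$ and $N_t$ are functions of $Y_{<t}$. A pause containing $t+1$ either contains $t$ or opens at $t+1$, so $N_t$ is nondecreasing. Also, $0\le t-N_t\le g_{J_t}$. If $Y$ is i.i.d. with law $Q$, a given time is a $j$-mark with probability $\beta^{-2j}$, and so
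$$
\mathbb P[J_t\ge k]\le\sum_{j\ge k}g_j\beta^{-2j}\le4\gamma\beta^{-k}. \tag{5}
$$
In particular, $N_t$ is then almost surely finite.

*Algorithm:* The encoder holds a state $\Theta_{t-1}\in[0,1]$. At time $t$, it incorporates the last output, pushes the symbols that are due, and transmits:
$$
\begin{aligned}
U_{t,N_{t-1}}&=F_{Y_{t-1}}(\Theta_{t-1}),\\
U_{t,j}&=\psi_{S_j}(U_{t,j-1}),\qquad N_{t-1}<j\le N_t,\\
\Theta_t&=U_{t,N_t},\qquad X_t=\chi(\Theta_t).
\end{aligned} \tag{6}
$$

**Lemma 1.** *There is a jointly stationary process $(S,\Theta,X,Y)$ that obeys (6) and has the following properties.*

1. *$S$ is i.i.d. with law $P$. Given $(S,\Theta_{\le t},Y_{<t})$, the output $Y_t$ has law $W_{X_t}$.*
2. *$Y$ is i.i.d. with law $Q$. Given $Y_{<t}$, each $U_{t,j}$ with $N_{t-1}\le j\le N_t$ is uniform on $[0,1]$.*
3. *$S_{>t}$ is independent of $(\Theta_t,S_{\le t},Y_{\le t})$.*

*Proof.* Appendix A. ∎

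We call this process the *stack posterior matching code*. To recover a symbol, the decoder waits for a long pause. It estimates the state from the outputs received during the pause, and then it runs (6) backward.

## IV. Zero-error transmission at capacity

**Theorem 1.** *Fix a DMC with capacity $C>0$ and a stationary source with entropy rate $H=C$.*

*(a) A zero-error stationary code with feedback exists if and only if the source is Bernoulli.*

*(b) A zero-error stationary code without feedback exists if and only if the source is Bernoulli, $e^C$ is an integer, and there are $e^C$ inputs whose rows $W_x$ have pairwise disjoint supports.*

*In both cases, the encoder can be taken to be deterministic.*

*Proof sketch.* At $H=C$, zero error forces $Y$ to be i.i.d. and $X$ to be a function of $Y$. The first fact and (O2) make the source Bernoulli. Without feedback, conditioning on all outputs but one leaves a single channel use that conveys $C$ nats without error. Appendix B gives the details.

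For achievability in (a), we map the source to an i.i.d. source by (O1) and apply the code of Section III. Appendix C gives the details. ∎

Together with [3], Theorem 1 decides zero-error transmissibility for every finite-alphabet stationary ergodic source and every DMC of positive capacity.

For example, let $p\approx0.11$ be the probability whose binary entropy is $\frac12\log2$. Independent Bernoulli$(p)$ bits can be sent over the BSC$(p)$ by a zero-error stationary code with feedback. Without feedback, they cannot, even if the encoder is randomized and knows the entire source sequence.

## V. Decoding delay at capacity

For an i.i.d. source, let $V_S$ be the variance of $\log P(S_0)$. Let $V_W$ be the minimum, over capacity-achieving input distributions, of the variance of $\log\frac{W(Y|X)}{Q(Y)}$.

**Theorem 2.** *Fix a DMC with capacity $C>0$ and an i.i.d. source with entropy $H=C$.*

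*(a) For suitable $r$ and $\gamma$, the stack posterior matching code has a deterministic causal encoder and satisfies*
$$
e_d=O(d^{-1/2}).
$$

*(b) If $V_S+V_W>0$, then every stationary code with feedback, causal or not, satisfies*
$$
\liminf_{n\to\infty}\frac1{\sqrt n}\sum_{d=0}^{n-1}e_d>0 .
$$
*In particular, $e_d=o(d^{-1/2})$ is impossible.*

*Proof sketch.* A pause of level $k$ arrives after about $\beta^{2k}$ channel uses, and it reveals the state to within $e^{-\Omega(g_k)}$. Because $H=C$, the logarithm of the factor by which the backward recursion magnifies this error has no drift. Its fluctuations are of order $\beta^k$, which is small compared with $g_k$ if $\gamma$ is large. A vote among the levels available by time $d$ gives (a); see Appendix C.

For (b), the information in $n$ source symbols exceeds the information delivered in $n$ channel uses by order $\sqrt n$ with probability bounded away from zero; see Appendix B-C. ∎

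Hence, when $V_S+V_W>0$, knowing the future of the source does not improve the exponent $1/2$.

**Remark 1.** The code can also be started at time 1. Let $\Theta_1=\psi_{S_1}(U)$, where $U$ is a uniform seed private to the encoder, and treat all earlier outputs as different from $y^*$. The properties in Lemma 1 then hold by induction, and (5) remains valid. The decoding analysis in Appendix C is conditional on past outputs, so it gives $\sup_{t\ge1}H(S_t\mid Y_1^{t+d})=O(d^{-1/2})$.

## VI. Transmission over the Gaussian channel

Let $Y_t=X_t+Z_t$ with standard Gaussian noise, and impose the constraint $\mathbb E[X_0^2]\le\Gamma$, where $\Gamma>0$. Then $C=\frac12\log(1+\Gamma)$. Definitions 1 and 2 apply with $W_x=\mathcal N(x,1)$.

**Theorem 3.** *Fix a finite-alphabet stationary source with $H=\frac12\log(1+\Gamma)$. No zero-error stationary code without feedback meets the power constraint. With feedback, one exists if and only if the source is Bernoulli. If the source is i.i.d., the code can be chosen deterministic and causal with $e_d=O(d^{-1/2})$.*

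*Proof sketch.* We use (6) with the Gaussian posterior matching map. This map is not piecewise affine, but its slope is nearly constant on the scale of the decoder's errors. See Appendix D. ∎

## VII. Conclusion

We have resolved the boundary case of the zero-error transmission theorem for stationary codes. With feedback, every DMC behaves at $H=C$ as a noiseless channel does: it carries exactly the Bernoulli sources. Without feedback, this holds only if a noiseless subchannel already achieves capacity. For i.i.d. sources with $V_S+V_W>0$, a causal code attains the optimal delay exponent $1/2$.

We have not determined the optimal delay when $V_S=V_W=0$, or for the Gaussian channel. It also remains to identify the Bernoulli sources with memory that admit a causal encoder.

## Appendix A: Proof of Lemma 1

Let $U$ be uniform on $[0,1]$. We use two facts.

- If $S_0\sim P$ is independent of $U$, then $\psi_{S_0}(U)$ is uniform.
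- If $Y_0\sim W_{\chi(U)}$ given $U$, then $Y_0\sim Q$, and $F_y$ is the conditional distribution function of $U$ given $Y_0=y$. Since $F_y$ is continuous, $F_{Y_0}(U)$ is uniform and independent of $Y_0$.

Consider
$$
\Omega_t\triangleq\big(\Theta_t,\ (Y_{t-j})_{j\ge1},\ (S_{N_t+j})_{j\ge1}\big),
$$
and call its last component the queue. Recursion (6) defines a time-homogeneous Markov transition for $\Omega_t$. The transition draws $Y_t\sim W_{\chi(\Theta_t)}$ and applies $F_{Y_t}$. It then removes and pushes the first $N_{t+1}-N_t$ entries of the queue, a number determined by $Y_{\le t}$.

By the two facts, this transition preserves the product law $\mathrm{Unif}[0,1]\times Q^{\mathbb N}\times P^{\mathbb N}$, and every intermediate value is uniform given $Y_{\le t}$. Take the two-sided stationary Markov chain with this marginal. Property 2 follows.

Since $N_t\le t$, the queue at time $t$ contains $S_{>t}$, at an offset determined by $Y_{<t}$. The queues therefore define $S_j$ consistently for all $j\in\mathbb Z$. The resulting process is i.i.d. and jointly stationary with the chain. The history $\Omega_{\le t}$ generates the same $\sigma$-field as $(S,\Theta_{\le t},Y_{<t})$, so the Markov property gives property 1.

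For $a<t$, the product law makes $S_{>t}$ independent of $(\Theta_a,Y_{<a},S_{N_a+1}^t)$. The transitions up to the drawing of $Y_t$ do not use $S_{>t}$. Hence $S_{>t}$ is independent of $(\Theta_t,S_{a+1}^t,Y_{\le t})$. Letting $a\to-\infty$ gives property 3. ∎

## Appendix B: Converse proofs of Theorems 1 and 2

### A. Structure of a zero-error code at capacity

**Lemma 2.** *If $H=C$, then every zero-error stationary code has the following properties.*

1. *$Y$ is i.i.d. with law $Q$.*
2. *$D(W_{X_0}\|Q)=C$ almost surely.*
3. *$X_0$ is almost surely a function of $(S,Y_{<0})$.*

*Proof.* By stationarity,
$$
H(S_1^n\mid Y_1^n)\le\sum_{t=1}^n e_{\min\{t-1,n-t\}}\le2\sum_{d=0}^{n-1}e_d. \tag{7}
$$
The right side is $o(n)$, and $H(S_1^n)\ge nC$. Thus $I(S_1^n;Y_1^n)\ge nC-o(n)$.

Let $p$ be the conditional law of $Y_0$ given $(S,Y_{<0})$. By (2), $p=\mathbb E[W_{X_0}\mid S,Y_{<0}]$. Let $\Delta_n=D(P_{Y_1^n}\|Q^n)$. The chain rule for divergence gives
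$$
\begin{aligned}
nC-o(n)&\le I(S,Y_{\le0};Y_1^n)\\
&=n\,\mathbb E D(p\|Q)-\Delta_n\\
&=n\,\mathbb E D(W_{X_0}\|Q)-n\,\mathbb E D(W_{X_0}\|p)-\Delta_n .
\end{aligned}
$$
By (1), this forces
$$
\mathbb ED(W_{X_0}\|Q)=C,\qquad \mathbb ED(W_{X_0}\|p)=0,\qquad\Delta_n=o(n).
$$
The first equality and (1) give property 2. The second gives $W_{X_0}=p$, which implies property 3 because the rows are distinct. Since $Q^n$ is a product and $Y$ is stationary, $\Delta_n$ is superadditive. Hence $\Delta_n\le\Delta_{kn}/k\to0$ as $k\to\infty$, which gives property 1. ∎

### B. Converse proof of Theorem 1

In a zero-error code, $S$ is a shift-commuting function of $Y$, and $Y$ is i.i.d. by Lemma 2. By (O2), the source is Bernoulli.

Suppose further that the code has no feedback. Let $Y'=(Y_t)_{t\ne0}$. Zero error and property 3 of Lemma 2 give a function $G$ with $X_0=G(Y_0,Y')$ almost surely. Given $(X_0,Y')$, the output $Y_0$ has law $W_{X_0}$, because there is no feedback. Given $Y'$ alone, it has law $Q$, because $Y$ is i.i.d.

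Let $\pi$ be the conditional law of $X_0$ given $Y'=y'$. For almost every $y'$, we then have:

- $\sum_x\pi(x)W(y|x)=Q(y)$ for all $y$;
- $x=G(y,y')$ whenever $\pi(x)W(y|x)>0$;
- $D(W_x\|Q)=C$ whenever $\pi(x)>0$.

Fix such a $y'$. By the second statement, the rows $W_x$ with $\pi(x)>0$ have disjoint supports. By the first, $Q(y)=\pi(x)W(y|x)$ on the support of each such row. The third now reads $\log\frac1{\pi(x)}=C$. So there are exactly $e^C$ such inputs. ∎

### C. Proof of Theorem 2(b)

The sequence $e_d$ is nonincreasing, so the claim is immediate unless $e_d\to0$. We may therefore use Lemma 2. Define the bounded random variables
$$
\xi_t\triangleq\log\frac{W(Y_t|X_t)}{Q(Y_t)}-C,\qquad \zeta_t\triangleq\log\frac1{P(S_t)}-C, \tag{8}
$$
and let $B_n=\sum_{t=1}^n(\zeta_t-\xi_t)$.

Let $p_t$ be the conditional law of $Y_t$ given $(S_1^n,Y_1^{t-1})$, and put
$$
\Lambda=\prod_{t=1}^n\frac{p_t(Y_t)}{W(Y_t|X_t)}.
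$$
By (2), the $t$-th factor has conditional mean at most 1 given $(S,X_{\le t},Y_{<t})$. Hence $\mathbb E\Lambda\le1$. Since $Y$ is i.i.d. with law $Q$, Bayes' rule gives
$$
\log\frac1{P_{S_1^n|Y_1^n}(S_1^n|Y_1^n)}=B_n-\log\Lambda .
$$
The left side is nonnegative, so it is at least $B_n^+-(\log\Lambda)^+\ge B_n^+-\Lambda$. Therefore
$$
H(S_1^n\mid Y_1^n)\ge\mathbb E B_n^+-1. \tag{9}
$$

By (2) and Lemma 2, $\mathbb E[\xi_t\mid S,X_{\le t},Y_{<t}]=0$. Thus the $\xi_t$ are martingale differences, orthogonal to every $\zeta_j$. Lemma 2 also shows that the law of $X_0$ achieves capacity. It follows that
$$
\mathbb EB_n=0,\qquad\mathbb EB_n^2\ge n(V_S+V_W).
$$
The Azuma–Hoeffding inequality, applied to each of the two sums, gives $\mathbb EB_n^4=O(n^2)$. By Hölder's inequality,
$$
2\,\mathbb EB_n^+=\mathbb E|B_n|\ge\frac{(\mathbb EB_n^2)^{3/2}}{(\mathbb EB_n^4)^{1/2}}=\Omega(\sqrt n).
$$
Combining this with (7) and (9) proves the claim. ∎

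## Appendix C: Achievability proofs of Theorems 1 and 2

### A. Proof of Theorem 2(a)

We first state two lemmas. The first concerns posterior matching without pushes. For the BSC, a bound of this form appears in [19].

**Lemma 3.** *There is $\rho\in(0,1)$, depending only on $W$ and $\chi$, with the following property. Let $\Theta_0$ be uniform, let $Y_j\sim W_{\chi(\Theta_j)}$ given the past, and let $\Theta_{j+1}=F_{Y_j}(\Theta_j)$. For each $\ell\ge1$, some function $\hat\Theta_0$ of $Y_0^{\ell-1}$ satisfies $\mathbb E|\hat\Theta_0-\Theta_0|\le\rho^\ell$.*

*Proof.* Appendix C-B. ∎

Define $\xi_t$ and $\zeta_t$ by (8). Let $b\ge1$ bound their absolute values; it depends only on $W$ and $P$. We fix the constants in the following order.

1. Define $\eta>0$ by $\rho=e^{-16\eta}$.
2. Choose $r$ so that $\beta\ge\max\{6,3C/\eta\}$.
3. Let $A=32\beta^{12}/(1-q)$ and $n_k=\lceil A\beta^{2k}\rceil$.
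4. Choose $\gamma\ge1$ so that $8\exp(90b^2A-\eta\gamma/8)\le\beta^{-3}$.

Since $g_{k-1}+1\le3\gamma\beta^{k-1}$, we have
$$
g_{k-1}\le g_k/2,\qquad C(g_{k-1}+1)\le\eta g_k. \tag{10}
$$

For an interval of time $T$, let $R_\xi(T)$ be the maximum of $|\sum_{t\in T'}\xi_t|$ over subintervals $T'\subseteq T$. Define $R_\zeta$ likewise, and let $R=R_\xi+R_\zeta$. Let $\tau_k$ be the first $k$-mark in $[1,\infty)$. Call level $k$ *good* if
$$
\tau_k\le n_k\quad\text{and}\quad R([0,2n_k])\le\eta g_k. \tag{11}
$$

**Lemma 4.** *Fix integers $k_0,L\ge1$. Given $Y_{<0}$, with probability at least $1-2\beta^{-3L}$, more than half of the levels $k_0+1,\dots,k_0+L$ are good.*

*Proof.* Appendix C-C. ∎

Let $d$ be large. Let $k_1$ be the largest integer with $2n_{k_1}\le d$, so that $\beta^{k_1}$ is within a constant factor of $\sqrt d$. Set
$$
k_0=\max\{J_0,\lfloor k_1/2\rfloor\},\qquad L=(k_1-k_0)^+ .
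$$
Both are functions of $Y_{<0}$. In Steps 1–3, we condition on $Y_{<0}$ and assume $L\ge1$. All bounds there are uniform in $Y_{<0}$.

Every level $k\in(k_0,k_1]$ has $g_k=\Omega(d^{1/4})$. For large $d$, these levels satisfy
$$
k\ge2,\qquad g_k\le n_k,\qquad e^{-2\eta g_k}\le d^{-6}. \tag{12}
$$

*Step 1: a pause reveals the state.* Fix $k\in(k_0,k_1]$, and write $\tau=\tau_k$ and $m=\tau-1+g_{k-1}$.

Since $J_0<k$, every pause of level at least $k$ that meets $[0,\infty)$ opens at time $\tau$ or later. A pause of lower level that contains $t$ opens at a time $u$ with $u-1\ge t-g_{k-1}$. Hence (4) gives
$$
t-N_t\le g_{k-1}\ \ (0\le t\le m),\qquad N_t=\tau-1\ \ (m\le t<\tau+g_k). \tag{13}
$$
By (10) and (13), the interval $[m,\tau+g_k)$ contains at least $g_k/2$ channel uses, with no push between any two of them.

The event $\{m=t\}$ is determined by $Y_{<t}$. By Lemma 1, $\Theta_m$ is therefore uniform given $m$ and $Y_{<m}$. Lemma 3 yields an estimate $\hat\Theta_m$ from $Y_m^{\tau+g_k-1}$ with mean absolute error at most $e^{-8\eta g_k}$. By Markov's inequality and (12),
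$$
|\hat\Theta_m-\Theta_m|\le e^{-4\eta g_k} \tag{14}
$$
except with probability at most $d^{-12}$. If $\tau\le n_k$, this estimate uses no output after time $d$.

*Step 2: the backward recursion.* Let $t_0$ be the first $t$ with $N_t\ge0$. Then $0\le t_0\le m$. The value $U_{t_0,0}$ is obtained by pushing $S_0$, so it lies in $I_{S_0}$ almost surely.

The outputs determine the order of the channel updates and pushes that lead from $U_{t_0,0}$ to $\Theta_m$. Starting from $\hat\Theta_m$, the decoder undoes them in reverse order. It applies $F_{Y_t}^{-1}$ for a channel update, and it pops for a push. Its *level-$k$ estimate* of $S_0$ is the letter $a$ such that $I_a$ contains the result.

Let $\mathcal B$ be the finite set of endpoints of the intervals $I_a$ and $K_x$. Along the recursion, $t+j$ increases by one at each operation. Hence at most $2d+1$ values $U_{t,j}$ have $0\le j\le t\le d$. Whether $U_{t,j}$ occurs is determined by $Y_{<t}$, and given $Y_{<t}$ it is uniform. By the union bound, except with probability $O(d^{-2})$,
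$$
\operatorname{dist}(U_{t,j},\mathcal B)>d^{-3}\quad\text{for all these values.} \tag{15}
$$

Suppose that level $k$ is good and that (14) and (15) hold. Each operation is then affine within distance $d^{-3}$ of its true argument. Its slope there is $e^{C+\xi_t}$ for the update by $Y_t$, and $e^{-C-\zeta_j}$ for the push of $S_j$.

Let $U_{t,j}$ be any value from $U_{t_0,0}$ up to $\Theta_m$, and let $\sigma_{t,j}$ be the product of the slopes between $U_{t,j}$ and $\Theta_m$. By (13), $t-j\le g_{k-1}+1$. Using (10) and (11), we obtain
$$
\begin{aligned}
\log\sigma_{t,j}&=C\big[(m-N_m)-(t-j)\big]+\sum_{i=t}^{m-1}\xi_i-\sum_{i=j+1}^{N_m}\zeta_i\\
&\ge-C(g_{k-1}+1)-R([0,2n_k])\\
&\ge-2\eta g_k .
\end{aligned}
$$
With (12) and (14), this gives
$$
|\hat\Theta_m-\Theta_m|/\sigma_{t,j}\le d^{-6}. \tag{16}
$$

We claim that the decoder's value at position $(t,j)$ is
$$
\tilde U_{t,j}\triangleq U_{t,j}+(\hat\Theta_m-\Theta_m)/\sigma_{t,j}.
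$$
This holds at $\Theta_m$. At any earlier position, (15) and (16) place $\tilde U_{t,j}$ in the interior of the same affine piece as $U_{t,j}$. The true operation therefore maps it to the next value of $\tilde U$. A pop inverts a push on $(0,1)$, and $F_y^{-1}$ inverts $F_y$ in the interior of a piece of positive slope. The claim follows by backward induction.

In particular, the decoder's final value is within $d^{-6}$ of $U_{t_0,0}$. By (15), it lies in $I_{S_0}$, so the level-$k$ estimate is correct.

*Step 3: the vote.* Let $\hat S$ be the most frequent estimate among the levels $k\in(k_0,k_1]$ with $\tau_k\le n_k$. Ties and empty votes are resolved by a fixed rule.

If more than half of the $L$ levels are good, (14) holds at each level, and (15) holds, then $\hat S=S_0$. Lemma 4 gives
$$
\mathbb P[\hat S\ne S_0\mid Y_{<0}]\le2\beta^{-3L}+O(d^{-2})=O(\beta^{-3L}). \tag{17}
$$
The last step uses $L\le\lceil k_1/2\rceil$, which implies $\beta^{-3L}=\Omega(d^{-3/4})$. The bound (17) is trivial for $L=0$.

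*Step 4: equivocation.* Apply Fano's inequality conditionally on $L$. Since the binary entropy of $\epsilon$ is $O(\epsilon^{2/3})$, (17) gives
$$
H(S_0\mid\hat S,L)=O(\mathbb E\beta^{-2L}).
$$
By (5),
$$
\mathbb E\beta^{-2L}\le\beta^{-k_1}+\sum_{j=1}^{k_1}\mathbb P[J_0\ge j]\,\beta^{-2(k_1-j)}\le(1+8\gamma)\beta^{-k_1}.
$$
Hence $H(S_0\mid\hat S,L)=O(d^{-1/2})$.

The pair $(\hat S,L)$ is a function of $Y_{\le d}$. It depends on $Y_{<0}$ only through the pauses that meet $[0,\infty)$. Replace all outputs before time $-d$ by a letter other than $y^*$. This leaves the pair unchanged unless some such pause is triggered by a run that begins before time $-d$.

For a pause of level $j$, that event requires $g_j+rj>d$, and at most $g_j+rj$ opening times are possible. Its total probability is at most
$$
\sum_{j\colon g_j+rj>d}(g_j+rj)\beta^{-2j}=O(1/d).
$$
The pair takes $O(\log d)$ values, so Fano's inequality gives $H(\hat S,L\mid Y_{-d}^d)=O(d^{-1}\log d)$. We conclude that
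$$
e_d\le H(\hat S,L\mid Y_{-d}^d)+H(S_0\mid\hat S,L)=O(d^{-1/2}).
$$

*Step 5: the encoder is deterministic and causal.* The code has zero error by Step 4. By Lemma 2, the conditional law of $X_0$ given $(S,Y_{<0})$ is a point mass. By property 3 of Lemma 1, it equals the conditional law of $X_0$ given $(S_{\le0},Y_{<0})$. ∎

### B. Proof of Lemma 3

For $u\in(0,1)$, let
$$
\mu_u(y)=\frac{Q(y)F_y(u)}{u},\qquad\nu_u(y)=\frac{Q(y)(1-F_y(u))}{1-u}.
$$
These are the laws of $Y_0$ given $\Theta_0\le u$ and given $\Theta_0>u$.

The numbers $\mu_u(y^*)$ and $\nu_u(y^*)$ are the averages of $W(y^*|\chi(\cdot))$ over $[0,u]$ and $[u,1]$. This step function is nonincreasing and nonconstant, and its mean is $q$. Hence
$$
\delta\triangleq\mu_{1/2}(y^*)-q=q-\nu_{1/2}(y^*)\in(0,\tfrac12].
$$
For $u\le\frac12$, we have $\mu_u(y^*)\ge q+\delta$ and $\nu_u(y^*)\le q$. For $u\ge\frac12$, we have $\mu_u(y^*)\ge q$ and $\nu_u(y^*)\le q-\delta$.

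The total variation distance between $\mu_u$ and $\nu_u$ is thus at least $\delta$. Consequently, $\sum_y\sqrt{\mu_u(y)\nu_u(y)}\le\rho\triangleq\sqrt{1-\delta^2}$. Equivalently,
$$
\sum_yQ(y)\sqrt{F_y(u)(1-F_y(u))}\le\rho\sqrt{u(1-u)}, \tag{18}
$$
which also holds for $u\in\{0,1\}$.

Let $M=F_{Y_{\ell-1}}\circ\dots\circ F_{Y_0}$. As in Appendix A, the outputs are i.i.d. with law $Q$, and $M(\Theta_0)$ is uniform given them. Since $M$ is nondecreasing, it is the posterior distribution function of $\Theta_0$. Iterating (18) gives $\mathbb E\sqrt{M(\theta)(1-M(\theta))}\le\rho^\ell$ for every $\theta$. A posterior median $\hat\Theta_0$ therefore satisfies
$$
\mathbb E|\hat\Theta_0-\Theta_0|=\int_0^1\mathbb E\min\{M(\theta),1-M(\theta)\}\,d\theta\le\rho^\ell .\qquad∎
$$

### C. Proof of Lemma 4

Condition on $Y_{<0}$. By Lemma 1, (1) and $H=C$, the following hold for $t\ge0$: the outputs $Y_t$ are i.i.d., the $\zeta_t$ are i.i.d. with mean zero, and the $\xi_t$ are martingale differences. It suffices to show that each condition in (11) fails at $L/4$ or more levels with probability at most $\beta^{-3L}$.

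*The first condition.* If $\tau_k>n_k$, the outputs in $[n_{k-1},n_k)$ contain no run of $rk$ letters $y^*$. This window has length at least $A\beta^{2k}/2$. The mean waiting time for such a run is
$$
\frac{q^{-rk}-1}{1-q}\le\frac{\beta^{2k}}{1-q}.
$$
By Markov's inequality, the window contains no run with probability at most $2/(A(1-q))=(2\beta^3)^{-4}$. The windows are disjoint. Hence $L/4$ or more of them contain no run with probability at most $2^L(2\beta^3)^{-L}=\beta^{-3L}$.

*The second condition.* Let $T_{k_0+1}=[0,2n_{k_0+1}]$, and let $T_j=(2n_{j-1},2n_j]$ for the higher levels. Then $|T_j|\le5A\beta^{2j}$.

Let $M_0=0,M_1,\dots,M_n$ be the partial sums of $\xi$ over $T_j$, so that $R_\xi(T_j)\le2\max_i|M_i|$. Take $\lambda=3\beta^{-j}$. Conditionally on the history before $T_j$, Doob's $L^2$ inequality and Hoeffding's lemma give
$$
\mathbb Ee^{\lambda R_\xi(T_j)}\le4\,\mathbb Ee^{2\lambda|M_n|}\le8e^{2\lambda^2b^2n}\le8e^{90b^2A}. \tag{19}
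$$
The same bound holds for $\zeta$. Successive conditioning for each sequence, followed by Hölder's inequality, yields
$$
\mathbb E\exp\Big(\sum_j\beta^{-j}R(T_j)\Big)\le\big(8e^{90b^2A}\big)^L. \tag{20}
$$
Here and below, sums run over the $L$ levels.

Since $R([0,2n_k])\le\sum_{j\le k}R(T_j)$, we have
$$
\sum_k\beta^{-k}R([0,2n_k])\le2\sum_j\beta^{-j}R(T_j).
$$
If the second condition fails at $L/4$ or more levels, the left side is at least $\eta\gamma L/4$. By (20), Markov's inequality and the choice of $\gamma$, this has probability at most
$$
\big(8e^{90b^2A-\eta\gamma/8}\big)^L\le\beta^{-3L}.\qquad∎
$$

### D. Achievability proof of Theorem 1

For (a), choose a distribution $P$ on a finite alphabet with entropy $C$. By (O1), the source $S$ is isomorphic to an i.i.d. process $S'$ with marginal $P$. Take the code of Theorem 2(a) for $S'$, and obtain $S$ from $S'$ through the isomorphism. The two processes generate the same $\sigma$-field. Hence (2), determinism and zero error all carry over to $S$.

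For (b), use (O1) to map the source isomorphically to an i.i.d. process $X$ that is uniform on the $e^C$ given inputs. Each $Y_t$ determines $X_t$, so $Y$ determines $S$. ∎

## Appendix D: Proof of Theorem 3

### A. Converse

Let $Q=\mathcal N(0,1+\Gamma)$. Then
$$
\mathbb ED(W_{X_0}\|Q)=C+\frac{\mathbb EX_0^2-\Gamma}{2(1+\Gamma)}\le C.
$$
The proofs of properties 1 and 3 in Lemma 2 use (1) only through this averaged bound. So, in a zero-error code, $Y$ is i.i.d. with law $Q$, and $X_0$ is a function of $Y$. The source is Bernoulli by (O2), which also holds for real-valued i.i.d. processes [20].

Without feedback, $X$ and $Z$ are independent. Dividing characteristic functions shows that $X$ is i.i.d. with law $\mathcal N(0,\Gamma)$. Then $X_0$ has conditional variance $\Gamma/(1+\Gamma)>0$ given $Y$, a contradiction.

### B. Achievability

By the argument of Appendix C-D, it suffices to treat an i.i.d. source. Let $\Phi$ be the standard Gaussian distribution function, and let $\chi(u)=\sqrt\Gamma\,\Phi^{-1}(u)$. With $W$ and $Q$ read as densities, (3) becomes
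$$
F_y(u)=\Phi\Big(e^C\Phi^{-1}(u)-y\sqrt{\tfrac{\Gamma}{1+\Gamma}}\Big). \tag{21}
$$
Define marks by runs of positive outputs, so that $q=\frac12$. Lemma 1 holds with the same proof, and it gives $\mathbb EX_0^2=\Gamma$. The proof of Theorem 2(a) needs three changes.

*1) Lemma 3 holds with $\rho=e^{-C}$.* By (21), $\Phi^{-1}(\Theta_0)$ differs from a function of $Y_0^{\ell-1}$ by $e^{-C\ell}\Phi^{-1}(\Theta_\ell)$. The variable $\Phi^{-1}(\Theta_\ell)$ is standard Gaussian, and $\Phi$ is 1-Lipschitz.

*2) Lemma 4 holds with any $b\ge1$ that bounds $|\zeta_t|$.* We now have
$$
\xi_t=\tfrac12\Big(\frac{Y_t^2}{1+\Gamma}-1\Big)-\tfrac12\big(Z_t^2-1\big).
$$
Given $Y_{<0}$, each of the two terms forms a centered i.i.d. sequence for $t\ge0$. For $|\theta|\le\frac12$,
$$
\mathbb Ee^{\theta(Z_0^2-1)/2}=e^{-\theta/2}(1-\theta)^{-1/2}\le e^{\theta^2/2}.
$$
Since $2\lambda=6\beta^{-j}\le\frac12$ for $j\ge2$, (19) holds for each of these two sequences and for $\zeta$. Hölder's inequality with three factors then gives (20).

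*3) The backward recursion loses at most a factor $e$.* Let $\mathcal B$ be the set of endpoints of the intervals $I_a$, which includes 0 and 1. Define $\sigma_{t,j}$ using the derivatives at the true values. Since $F_{Y_t}'(\Theta_t)=e^{C+\xi_t}$, (15) and (16) are unchanged.

Put $w(u)=\frac12\Phi^{-1}(u)^2$. By (21),
$$
\log F_y'(u)=C+w(u)-w(F_y(u)).
$$
The Gaussian tail bound gives $|w'(u)|\le1/\min\{u,1-u\}$.

Consider a true step $v=F_y(u)$ with derivative $\sigma$. By (15), $u,v\in[d^{-3},1-d^{-3}]$. Whenever $|u'-u|\le d^{-5}$ and $|F_y(u')-v|\le d^{-5}$, we have, for large $d$,
$$
F_y'(u')\ge\sigma e^{-4/d^2}>\sigma e^{-1/d}.
$$
Since $F_y$ is increasing, integrating from $u$ shows that
$$
|F_y^{-1}(\hat v)-u|\le e^{1/d}|\hat v-v|/\sigma,
$$
provided that both $|\hat v-v|$ and the right side are at most $d^{-5}$.

The decoder undoes at most $d$ channel updates, and the pushes are still affine. By backward induction and (16), its error at position $(t,j)$ is at most
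$$
e\,|\hat\Theta_m-\Theta_m|/\sigma_{t,j}\le e\,d^{-6}\le d^{-5}.
$$
This also verifies the proviso at each step. By (15), the level-$k$ estimate is correct. Steps 3–5 apply as before, with a negative output in the role of a letter other than $y^*$. ∎

## References

[1] R. M. Gray and D. S. Ornstein, "Sliding-block joint source/noisy-channel coding theorems," *IEEE Trans. Inf. Theory*, vol. 22, pp. 682–690, 1976.

[2] R. M. Gray, D. S. Ornstein, and R. L. Dobrushin, "Block synchronization, sliding-block coding, invulnerable sources and zero error codes for discrete noisy channels," *Ann. Probab.*, vol. 8, pp. 639–674, 1980.

[3] J. C. Kieffer, "Zero-error stationary coding over stationary channels," *Z. Wahrsch. Verw. Gebiete*, vol. 56, pp. 113–126, 1981.

[4] D. S. Ornstein, "Bernoulli shifts with the same entropy are isomorphic," *Adv. Math.*, vol. 4, pp. 337–352, 1970.

[5] D. S. Ornstein, "Factors of Bernoulli shifts are Bernoulli shifts," *Adv. Math.*, vol. 5, pp. 349–364, 1970.

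[6] L. D. Meshalkin, "A case of isomorphism of Bernoulli schemes," *Dokl. Akad. Nauk SSSR*, vol. 128, pp. 41–44, 1959.

[7] M. Keane and M. Smorodinsky, "Bernoulli schemes of the same entropy are finitarily isomorphic," *Ann. of Math.*, vol. 109, pp. 397–406, 1979.

[8] N. Harvey and Y. Peres, "An invariant of finitary codes with finite expected square root coding length," *Ergodic Theory Dynam. Systems*, vol. 31, pp. 77–90, 2011.

[9] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, vol. 2, pp. 8–19, 1956.

[10] M. Horstein, "Sequential transmission using noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 9, pp. 136–143, 1963.

[11] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory*, vol. 12, pp. 172–182, 1966.

[12] O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," *IEEE Trans. Inf. Theory*, vol. 57, pp. 1186–1222, 2011.

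[13] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I," *IEEE Trans. Inf. Theory*, vol. 52, pp. 3369–3395, 2006.

[14] A. Lalitha, A. Khina, and T. Javidi, "Causal posterior matching and its applications," arXiv:2012.03492.

[15] N. Guo and V. Kostina, "Reliability function for streaming over a DMC with feedback," arXiv:2202.05770.

[16] J. Duda, "Asymmetric numeral systems," arXiv:0902.0271.

[17] A. J. Homburg and C. Kalle, "Iterated function systems of affine expanding and contracting maps on the unit interval," arXiv:2207.09987.

[18] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[19] R. Waeber, P. I. Frazier, and S. G. Henderson, "Bisection search with noisy responses," *SIAM J. Control Optim.*, vol. 51, pp. 2261–2279, 2013.

[20] D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*. Yale Univ. Press, 1974.
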